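\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\cC}{\mathcal C}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\title{\bf Identifiability of partially measured dynamical networks\\ with unknown topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamical network of known topology, excited at every node, is generically identifiable exactly when the out-neighbors of each node have vertex-disjoint paths to the measured nodes. This paper removes the assumption that the topology is known. We give a necessary and sufficient graph condition for the true network to be, generically, the unique sparsest network that explains the data. No bound is placed on the orders of the competing transfer functions. The condition compares the delays of vertex-disjoint paths, can be checked in polynomial time, and reduces to the earlier one when the topology is given. When prior knowledge excludes algebraic loops, we also determine which individual transfer functions are identifiable. Finally, we give an exact condition for the case where the excitation structure is unknown as well. It remains sufficient when the network is driven only by unobserved non-Gaussian noise.
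\end{abstract}

\section{Introduction}

We study networks whose nodes carry scalar signals and whose edges are causal rational transfer functions. Only some of the nodes are measured, and the aim is to recover both the edges and their transfer functions.

Bazanella, Gevers, Hendrickx and Parraga \cite{BGHP} solved this problem under three assumptions: known topology, a known excitation at each node, and no noise. Their main theorem says that the edges leaving a node are generically identifiable if and only if its out-neighbors have vertex-disjoint paths to the measured nodes. The theorem has been extended to individual edges \cite{HGB}, and to identifiability for all nonzero transfer functions \cite{WTC}. Later work has concentrated on partial excitation \cite{BGH,LH,Hansson}. All these results take the topology as given.

Something must replace that assumption, because the data alone do not determine a partially measured network of arbitrary topology \cite{HGB}. We use the usual principle of parsimony and prefer the network with the fewest edges. This raises four questions.
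\begin{enumerate}
\item For which sets of measured nodes is the true network the unique sparsest one?
\item How does partial prior knowledge, such as absent edges or known delays, change the answer?
\item If the whole network is not identifiable, which of its edges are?
\item Does the excitation need to be known?
\end{enumerate}

The closest contributions we know of are the following. Hayden et al.\ \cite{Hayden} use sparsity to reconstruct a dynamical network whose nodes are all measured; their guarantee is a rank condition on the data. Adams, Hansen and Zhang \cite{AHZ} consider static acyclic models with hidden variables and non-Gaussian noise. They characterize identifiability by a bottleneck condition and a non-redundancy condition, and the idea of relating sparsest models to small separating sets is theirs. Dai et al.\ \cite{Dai} characterize the equivalence of static models with hidden variables and cycles. In a dynamical network a competing model must also be causal and free of algebraic loops. As a result, the answer to question 1 depends on the delays as well as on the graph.

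Section~\ref{problem} defines the problem, Section~\ref{examples} gives examples, and Section~\ref{basic} relates ranks and delays to paths. Section~\ref{paths} answers questions 1 and 3, and answers question 2 except for one family of priors, for which we only prove sufficiency. Section~\ref{unknown} answers question 4. Section~\ref{concl} lists what remains open, and the longer proofs are in the Appendix.

\section{Statement of the problem}\label{problem}

We use the model of \cite{BGHP}, with $L$ nodes:
\begin{equation}\label{model}
w(t)=G(q)w(t)+K(q)r(t),\qquad y(t)=Cw(t).
\end{equation}
Here $q^{-1}$ is the delay operator and $C$ selects the set $\cC$ of measured nodes. There is an edge $(i,k)$ from $i$ to $k$ when $G_{ki}\neq0$.

The \emph{delay} $\nu(f)$ of a real rational function $f$ is its relative degree, with $\nu(0)=\infty$. Thus $f$ is proper when $\nu(f)\ge0$. We call $f$ a \emph{unit} when $\nu(f)=0$. A \emph{network matrix} has a zero diagonal, proper entries, and a positive total delay along every cycle. For the true network matrix $G$ we write
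\[
M=I-G,\qquad T=M^{-1},\qquad A=CT,\qquad \tau_{ik}=\nu(G_{ki}),
\]
and we let $n$ be its number of edges. Primes denote the same objects for a competing network $G'$.

\medskip\noindent{\bf Standing assumptions.}
\begin{itemize}
\item Each edge has the form $G_{ki}=q^{-\tau_{ik}}b(q^{-1})/a(q^{-1})$, with polynomials $a,b$ of any fixed degrees and $a(0)=1$. The remaining coefficients of all the edges are free, and form a vector $\theta$.
\item Until Section~\ref{unknown}, $K=I$ and $r$ is known and sufficiently rich. The data therefore amount to $A$.
\item The user's knowledge is a \emph{prior}: numbers $\sigma_{il}\in\{0,1,\dots,\infty\}$, $i\ne l$, such that $\nu(G_{li})\ge\sigma_{il}$. The user knows nothing else about the edges, their delays or their orders.
\end{itemize}

The value $\sigma_{il}=\infty$ declares the edge $(i,l)$ absent. The prior $\sigma\equiv0$ is \emph{void}: it carries no information. The prior $\sigma\equiv1$ says only that $G$ is strictly proper. A prior is \emph{loop-free} if $\sigma$ has a positive sum along every cycle of the complete directed graph.

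An \emph{explanation} is a network matrix $G'$ that obeys the prior and satisfies $CT'=A$, or equivalently
\begin{equation}\label{expl}
AG'=AG .
\end{equation}
It may have any topology and any orders, and it need not be generic. We say that $G$ is \emph{identifiable} if it is the only explanation with at most $n$ edges. A single entry $G_{ki}$ is \emph{identifiable} if $G'_{ki}=G_{ki}$ for every sparsest explanation $G'$. If the prior declares all non-edges absent, the first notion is exactly that of \cite{BGHP}.

We call $\theta$ \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$, which holds for almost all $\theta$. Each property characterized below holds either for all generic $\theta$ or for none. Stability is not part of the definition of an explanation; Lemma~\ref{stab} shows that requiring it does not change the conditions for the whole network.

\section{Motivating examples}\label{examples}

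Consider first the chain $1\to2\to\dots\to L$. With known topology it suffices to measure node $L$. Now let the prior be $\sigma\equiv0$ or $\sigma\equiv1$. If an interior node $k$ is not measured, we can replace the edge $(k-1,k)$ by an edge $(k-1,k+1)$ carrying $G_{k+1,k}G_{k,k-1}$, without changing $A$. So all nodes but the first must be measured.

Next take the two edges $(1,3)$ and $(2,3)$, and measure node 3, so that $A=(G_{31},G_{32},1)$. The chain $1\to2\to3$ with $G'_{21}=G_{31}/G_{32}$ and $G'_{32}=G_{32}$ gives the same $A$. Under the prior $\sigma\equiv1$ it is an explanation exactly when $\tau_{13}>\tau_{23}$. The chain $2\to1\to3$ behaves symmetrically. Theorem~\ref{main} will show that, under this prior, the network is identifiable if and only if $\tau_{13}=\tau_{23}$. No condition on the graph alone can therefore answer question 1.

Finally, take any number of layers of $d+1$ nodes, with $d\ge2$. Join node $a$ of each layer to every node $b\neq a$ of the next layer. The last layer consists of sinks, and must be measured even when the topology is known. We shall see that these $d+1$ measurements suffice when neither the topology nor the excitation is known.

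\section{Basic results}\label{basic}

The following notation refers to the graph of the true network.

\medskip\noindent{\bf Notations and definitions:}
\begin{itemize}
\item $S+l=S\cup\{l\}$ and $S-k=S\setminus\{k\}$;
\item $N_i^+$ = the set of out-neighbors of $i$, $d_i^+=|N_i^+|$, $\bar N_i=N_i^++i$, and $\tau_{ii}=0$;
\item $\delta(l,k)$ = the least delay of a path from $l$ to $k$, or $\infty$ if there is none; a single node counts as a path;
\item $\rho(S)$ = the largest number of vertex-disjoint paths from $S$ to $\cC$, end points included;
\item $S$ is \emph{linked} if $\rho(S)=|S|$;
\item $\lambda(S)$ = the least total delay of $|S|$ such paths, or $\infty$ if $S$ is not linked;
\item $A_k$ and $M_k$ = the $k$-th columns of $A$ and $M$, and $e_k$ = the $k$-th coordinate vector.
\end{itemize}

The delay-free edges of any network matrix $G'$ form an acyclic graph. Hence $\det M'$ is a unit, $T'$ is proper and $T'_{ii}(\infty)=1$. Moreover $T'_{kl}(\infty)=0$ unless $G'$ has a delay-free path from $l$ to $k$. For a generic network more can be said. The next lemma is a form of a classical result on structured systems \cite{Woude}; see \cite{Murota} for the general theory.

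\begin{lemma}\label{link}
Let $\theta$ be generic. Then $\nu(T_{kl})=\delta(l,k)$, and the columns $A_k$, $k\in S$, have rank $\rho(S)$. If $S$ is linked, $l\notin S$ and $A_l=\sum_{k\in S}c_kA_k$, then
\[
\nu(c_k)=\lambda(S-k+l)-\lambda(S).
\]
\end{lemma}
\noindent{\bf Proof:} see Appendix.

\begin{lemma}\label{stab}
Suppose that for every generic $\theta$ there is an explanation $G'\neq G$ with at most $n$ edges. Then the set of $\theta$ for which there is such a $G'$ with $G,T,G',T'$ all stable does not have measure zero.
\end{lemma}
\noindent{\bf Proof:} Let $\gamma$ be a positive integer. The substitution $q\mapsto\gamma q$ preserves delays, edges and (\ref{expl}), and divides every pole by $\gamma$. It acts on $\theta$ by an invertible diagonal linear map. So every generic $\theta$ is sent into the set in question when $\gamma$ is large. If this set had measure zero, countably many null sets would cover all generic $\theta$. \done

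\section{Path-based results}\label{paths}

Fix a node $i$ and put $\kappa_i=\rho(N_i^+)$. Among the linked subsets $B\subseteq N_i^+$ of size $\kappa_i$, choose one, $B_i$, that minimizes $\lambda(B)+\sum_{k\in B}\tau_{ik}$. If $N_i^+$ is linked, then simply $B_i=N_i^+$.

We call a node $l\notin B_i+i$ a \emph{rival} of $i$ if $\rho(N_i^++l)=\kappa_i$ and
\begin{equation}\label{rival}
\sigma_{il}+\lambda(B_i-k+l)\le\tau_{ik}+\lambda(B_i)\quad\text{for some }k\in B_i .
\end{equation}
In words, $l$ offers no additional disjoint path, and an edge $(i,l)$ allowed by the prior could replace an edge $(i,k)$ without increasing the total delay. The set of rivals of $i$ is denoted $R_i$. Our main result is the following.

\begin{theorem}\label{main}
Consider the condition
\begin{center}
{\rm (P)}\quad for every node $i$, the set $N_i^+$ is linked and $i$ has no rival.
\end{center}
1) For every prior, {\rm (P)} is sufficient for the generic identifiability of $G$, and it is necessary that every $N_i^+$ be linked.\\
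2) If the prior is void, {\rm (P)} is necessary and sufficient.\\
3) The same is true whenever $\sigma_{il}+\delta(l,i)\ge1$ for all $i\ne l$. This covers every loop-free prior, and every prior at all if $G$ is strictly proper.
\end{theorem}
\noindent{\bf Proof:} see Appendix.\medskip

If the topology is known, a node whose out-neighbors are linked has no rival, since $\sigma_{il}=\infty$ off the edges. Part 1 then gives the condition of \cite{BGHP}. Part 2 treats the opposite extreme, where every network matrix on the $L$ nodes is allowed to compete. In the second example of Section~\ref{examples}, node 2 is a rival of node 1 exactly when $1+\tau_{23}\le\tau_{13}$, and symmetrically, which proves the claim made there.

Some restriction on the prior is needed in parts 2 and 3. Take the delay-free chain $1\to2\to3$ with node 3 measured, and allow only its two edges and the edge $(2,1)$, with $\sigma=0$. Node 1 is a rival of node 2. Yet every explanation must contain both edges of the chain, so $G$ is identifiable.

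One spare path rules out all rivals, whatever the delays.

\begin{corollary}
If $N_i^+$ and $N_i^++l$ are linked for all $i$ and all $l\notin\bar N_i$, then $G$ is generically identifiable for every prior.
\end{corollary}

The next result describes what can be recovered when (P) fails.

\begin{theorem}\label{single}
Let the prior be loop-free and $\theta$ generic. For every node $i$:\\
1) every sparsest explanation has exactly $\kappa_i$ edges leaving $i$;\\
2) $(i,l)$ is an edge of some sparsest explanation if and only if $l\in B_i\cup R_i$;\\
3) for $k\in N_i^+$, the transfer function $G_{ki}$ is identifiable if and only if
\[
\rho\big((N_i^+\cup R_i)-k\big)<\kappa_i .
\]
\end{theorem}
\noindent{\bf Proof:} see Appendix.\medskip

With known topology $R_i\subseteq N_i^+$, and part 3 is the single-edge condition of \cite{HGB}. Ignorance of the topology thus has the same effect as adding the rivals to the out-neighbors. Part 1 gives a new meaning to the condition of \cite{BGHP}: it holds at every node exactly when no explanation is sparser than the true network.

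Each value of $\rho$ is a maximum flow with unit node capacities. Each value of $\lambda$ is a minimum-cost flow, and so is the choice of $B_i$. All the conditions above can therefore be checked with $O(L^3)$ flow computations. By transposing $G$ and reversing the edges, the two theorems also apply when all nodes are measured and only some are excited.

\section{A result for unknown excitation}\label{unknown}

We now let $K$ in (\ref{model}) be unknown, and take the void prior. We assume only that $K$ is proper and \emph{monomial}, meaning that it has one nonzero entry in each row and column. Each signal thus enters a different unknown node through an unknown filter, and the data amount to $CTK$.

The unmeasured nodes can now be relabeled and filtered without changing the data. Accordingly, $(G',K')$ is \emph{equivalent} to $(G,K)$ if
\[
G'=WGW^{-1},\qquad K'=WK
\]
for a monomial $W$ with $CW=C$. We call $(G,K)$ \emph{identifiable} if it is equivalent to every pair $(G',K')$ in which $G'$ is a network matrix with at most $n$ edges, $K'$ is proper and monomial, and $CT'K'=CTK$.

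\begin{theorem}\label{blind}
Suppose that every node has a path to a measured node. Then $(G,K)$ is generically identifiable if and only if the following holds for every node $i$:
\begin{center}
{\rm (S)}\quad after deleting $i$ from the graph and from $\cC$, the sets $N_i^+$ and $N_i^++l$, $l\notin\bar N_i$, are all linked.
\end{center}
\end{theorem}
\noindent{\bf Proof:} see Appendix.\medskip

The delays have disappeared from the condition, because they can be shifted across unmeasured nodes. Condition (S) plays the role of the two conditions of \cite{AHZ}, now with dynamics and arbitrary cycles. Under (S) the signals $r$ need not even be observed.

\begin{corollary}\label{noise}
Let $\theta$ be generic, $L\geq2$ and $TK$ stable, and let {\rm (S)} hold at every node. Let the $r_j$ be mutually independent i.i.d.\ sequences that are non-constant and non-Gaussian and have finite moments of all orders. Consider any other stable model (\ref{model}) with the same measured nodes, at most $L$ nodes, at most $n$ edges, a proper monomial $K'$, and mutually independent i.i.d.\ inputs with finite moments. If the stationary process $y$ has the same law in both models, then the second one has $L$ nodes, and $G'=WGW^{-1}$ for a monomial $W$ with $CW=C$.
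\end{corollary}
\noindent{\bf Proof:} see Appendix.\medskip

Let us check (S) for the layered network of Section~\ref{examples}, with its last layer measured. By Hall's theorem, a set of nodes in one layer can be matched into any set in the next layer that is at least as large and has at least two nodes. If $i$ is in the last layer, any $l\ne i$ can therefore be led to another measured node. Otherwise, let $j$ be the one node outside $N_i^+$ in the layer after $i$. If $l$ is in the layer of $i$ or an earlier one, lead it to a node other than $i$ in the layer of $i$, and from there to $j$. If $l$ is in a later layer than $j$, lead $N_i^+$ to the $d$ other nodes in the layer of $l$. In these cases, and when $l=j$, the paths fill a whole layer, which can be matched forward to $\cC$. Taking $d=2$, three sensors identify an arbitrarily long network of unknown topology driven by unobserved noise.

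\section{Conclusions}\label{concl}

The disjoint-path theorem of \cite{BGHP} is the special case, for known topology, of an exact condition for a network to be the unique sparsest explanation of its measurements. What must be added when the topology is unknown is that no node have a rival. If the excitation is unknown too, one spare disjoint path is needed at every node.

Several questions remain open. When $G$ has delay-free edges and the prior is neither void nor loop-free, (P) is sufficient but not always necessary, and we have no exact condition. Theorem~\ref{single} is proved only for loop-free priors. Our conditions can be checked efficiently, but we give no efficient algorithm for finding the sparsest explanation from data. Finally, every node must still be excited, and Corollary~\ref{noise} does not cover Gaussian noise.

\section{Appendix}

Throughout, $\theta$ is generic. We write $\langle a_s\rangle$ for the module of all combinations of finitely many vectors $a_s$ with proper coefficients. Some of the generators form a basis of this module: take a nonzero minor of maximal size and least delay, and apply Cramer's rule. Replacing a generator $fa$ by $q^{-\nu(f)}a$ does not change the module.

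\pf{Proof of Lemma~\ref{link}}
Let $|J|=|S|$. By Jacobi's identity, $\det T_{J,S}$ is a unit times the minor of $M$ obtained by deleting the rows $S$ and the columns $J$. The nonzero terms of this minor correspond to the sets of edges formed by vertex-disjoint paths from $S$ onto $J$, together with disjoint cycles on other nodes. The leading coefficients of the terms are, up to sign, distinct monomials in the leading coefficients of the edges, so they cannot cancel. Hence $\nu(\det T_{J,S})$ is the least total delay of such paths. This proves the first two claims, and shows that $\lambda(S)=\min_{J\subseteq\cC}\nu(\det T_{J,S})$. For the last claim, note that $\det T_{J,S-k+l}=\pm c_k\det T_{J,S}$ for every $J\subseteq\cC$ of size $|S|$, and minimize over $J$. \done

The next three lemmas restrict the possible explanations.

\begin{lemma}\label{nocancel}
Let $E$ be a set of edges, with transfer functions $G_e$. Let $\mathbb F$ be the field of rational functions of $q$ whose coefficients lie in the field generated over $\mathbb Q$ by the parameters of the other edges. Let $a_0$, the $a_e$, and the generators of a module $\Lambda$ be vectors over $\mathbb F$. If $a_0+\sum_{e\in E}G_ea_e\in\Lambda$, then $a_0$ and every $G_ea_e$ belong to $\Lambda$.
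\end{lemma}
\noindent{\bf Proof:} For scalars $f_0,f_e\in\mathbb F$, the delay of $f_0+\sum G_ef_e$ is the least delay of its terms. Indeed, a cancellation would be a linear relation between $1$ and the leading coefficients of the $G_e$, over the field generated by the other parameters. Now choose a basis of $\Lambda$ among its generators, and complete it to a basis of the whole space with coordinate vectors. A vector is in $\Lambda$ exactly when its first coordinates in this basis are proper and the others are zero. Apply the scalar statement to each coordinate. \done

\begin{lemma}\label{open}
Let $P\subseteq N_i^+$ and $g=\sum_{k\in P}G_{ki}e_k$. Let $g'$ be a proper vector with $Ag'=Ag$. Suppose either that $\nu(g'_l)+\delta(l,i)\ge1$ for all $l$, or that $i\in\cC$ and $P=N_i^+$. Then $G_{ki}A_k\in\langle g'_lA_l\rangle$ for all $k\in P$.
\end{lemma}
\noindent{\bf Proof:} Remove the edges $(i,k)$, $k\in P$. Let $\tilde T$ and $\tilde A$ be the matrices of the resulting network, let $h$ be row $i$ of $\tilde T$, and put $b=Ag$. From $T-\tilde T=Tge_i^{\top}\tilde T$ we get
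\begin{equation}\label{resolvent}
A=\tilde A+bh .
\end{equation}
Hence $\tilde Ag=(1-hg)b$ and $\tilde Ag'=(1-hg')b$. Since $\nu(h_l)\ge\delta(l,i)$, the factor $1-hg$ is a unit, and so is $1-hg'$ under the first hypothesis. Under the second, the row of $\tilde A$ for node $i$ is $h$, and the corresponding entry of $b$ is $T_{ii}-1$. That row of the second identity gives $(1-hg')T_{ii}=1$, so $1-hg'$ is again a unit.

It follows that $\tilde Ag\in\langle g'_l\tilde A_l\rangle$. By Lemma~\ref{nocancel}, each $G_{ki}\tilde A_k$, $k\in P$, is in this module. Finally, $b\in\langle g'_lA_l\rangle$, and $g'$, $h$ and $G$ are proper. So (\ref{resolvent}) shows first that $\langle g'_l\tilde A_l\rangle\subseteq\langle g'_lA_l\rangle$, and then that $G_{ki}A_k\in\langle g'_lA_l\rangle$. \done

For a given node $i$, let $G^{(i)}$ be $G$ with the edges leaving $i$ removed, and let $M^{(i)}$ and $T^{(i)}$ be its matrices. Let $H$ consist of the rows $\cC+i$ of $T^{(i)}$; the node $i$ will be clear from the context. Then $H$ is the data matrix of the generic network $G^{(i)}$ with measured set $\cC+i$, so our lemmas apply to it. The column $H_i$ is the coordinate vector of node $i$. By (\ref{resolvent}) with $P=N_i^+$, we have $A=\Phi H$ for some matrix $\Phi$.

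\begin{lemma}\label{closed}
Let $z$ vanish on $\cC-i$, and put $m=Mz$. Then $Hm=z_iHM_i$. Moreover, for all $k\in\bar N_i$,
\[
z_iM_{ki}H_k\in\langle m_sH_s\rangle\qquad\text{and}\qquad z_iM_{ki}A_k\in\langle m_sA_s\rangle .
\]
\end{lemma}
\noindent{\bf Proof:} We have $m=M^{(i)}z+z_i(M_i-e_i)$. The vector $HM^{(i)}z$ is the restriction of $z$ to $\cC+i$, which is $z_iH_i$. This gives the identity. If $z_i\ne0$, it shows that $H_i-\sum_{k\in N_i^+}G_{ki}H_k$ lies in $\langle z_i^{-1}m_sH_s\rangle$. Since $H$ does not involve the edges leaving $i$, Lemma~\ref{nocancel} gives the first inclusion. Multiplying by $\Phi$ gives the second. \done

We now express the notion of rival algebraically. Put
\[
V_i=\operatorname{span}\{A_k:k\in N_i^+\},\qquad \Lambda_i=\langle G_{ki}A_k:k\in N_i^+\rangle .
\]
For $A_l\in V_i$ write $A_l=\sum_{k\in B_i}c_{kl}A_k$. By Lemma~\ref{link}, a node $l\notin B_i+i$ is a rival of $i$ exactly when $A_l\in V_i$ and
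\begin{equation}\label{algrival}
\sigma_{il}+\nu(c_{kl})\le\tau_{ik}\quad\text{for some }k\in B_i .
\end{equation}
The same lemma and the choice of $B_i$ give $\tau_{il}+\nu(c_{kl})\ge\tau_{ik}$ for $l\in N_i^+\setminus B_i$. So the vectors $G_{ki}A_k$, $k\in B_i$, form a basis of $\Lambda_i$. This has two consequences. First, for finite $\sigma_{il}$, (\ref{algrival}) says that $q^{-\sigma_{il}}A_l\notin q^{-1}\Lambda_i$. Second, there is a vector $g^0$ supported on $B_i$ with
\begin{equation}\label{gzero}
Ag^0=AGe_i,\qquad \nu(g^0_k)\ge\tau_{ik}\quad(k\in B_i).
\end{equation}

We shall also use the following \emph{exchange step}. Let $a_k$, $k\in B$, be independent vectors, and let $a_l=\sum_{k\in B}c_ka_k\ne0$ with $l\notin B$. Put $c=\sum c_ke_k$. Given a vector $f$ with support $B$, choose $k$ to maximize $\nu(f_k)-\nu(c_k)$, and set
\begin{equation}\label{exchange}
\alpha=f_k/c_k,\qquad f'=f+\alpha(e_l-c).
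\end{equation}
Then $\sum f'_sa_s=\sum f_sa_s$, and the support of $f'$ contains $l$ and lies in $B-k+l$. For $s\in B$, both $\alpha c_s$ and $f'_s$ have delay at least $\nu(f_s)$.

\pf{Proof of Theorem~\ref{main}, part 1}
If $N_i^+$ is not linked, replace column $i$ of $G$ by $g^0$. No delay decreases, so this gives an explanation with fewer edges.

Now assume (P), and let $G'$ be an explanation with at most $n$ edges.

\emph{Step 1: a criterion for a column to be correct.} Suppose that column $i$ of $G'$ has at most $d_i^+$ nonzero entries, all at nodes $l$ with $A_l\in V_i$. By (\ref{expl}),
\[
G_{ki}=G'_{ki}+\sum_{l\notin N_i^+}c_{kl}G'_{li}\qquad(k\in N_i^+).
\]
As $i$ has no rival, every term of the sum has delay greater than $\tau_{ik}$. So $G'_{ki}\ne0$ for all $k\in N_i^+$. There is no room for other entries, and column $i$ of $G'$ equals that of $G$.

\emph{Step 2: counting edges.} The matrix $Y=TM'$ is invertible, and $CY=AM'=C$. Choose a permutation $\pi$ with $Y_{j,\pi(j)}\ne0$ for all $j$. It fixes the measured nodes.

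Let $j$ be measured. By Lemma~\ref{open}, the vectors $A_l$ with $G'_{lj}\neq0$ span a space containing $V_j$. So $M'_j$ has at least $d_j^++1$ nonzero entries.

Let $j$ be unmeasured. Then $z=Ye_{\pi(j)}$ vanishes on $\cC$, has $z_j\ne0$, and satisfies $Mz=M'_{\pi(j)}$. By Lemma~\ref{closed}, the $A_s$ with $s$ in the support of $M'_{\pi(j)}$ span a space containing $V_j$. They are dependent, because $AM'_{\pi(j)}=Cz=0$. So $M'_{\pi(j)}$ also has at least $d_j^++1$ nonzero entries.

Since $M'$ has at most $L+n=\sum_j(d_j^++1)$ nonzero entries, all these bounds are equalities, and the spaces just considered are equal to $V_j$. By Step 1, the columns of the measured nodes are correct.

\emph{Step 3: the unmeasured nodes.} Order the nodes so that the delay-free edges of $G$ go forward. Suppose that some column of $G'$ is wrong, and let $i$ be the last such node. It is unmeasured. Define
\[
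X=\{j\notin\cC:V_j\subseteq V_i\},\qquad Z=\{m:Am=0,\ \text{and }m_s=0\text{ whenever }A_s\notin V_i\}.
\]
For $m\in Z$, the vector $Tm$ vanishes on $\cC$, and by Lemma~\ref{closed} it is supported on $X$. Thus $\dim Z\le|X|$. By Step 2, the $|X|$ independent columns $M'_{\pi(j)}$, $j\in X$, lie in $Z$, so they span $Z$. Also $M_i\in Z$, since $AM_i=0$ gives $A_i\in V_i$. Therefore $T'M_i$ is supported on $\pi(X)$.

Entry $i$ of $T'M_i$ is $T'_{ii}-\sum_kT'_{ik}G_{ki}$. A term of the sum can be nonzero at infinity only if $\tau_{ik}=0$ and $G'$ has a delay-free path from $k$ to $i$. But then $k$ comes after $i$. All the columns after $i$ are correct, so a delay-free path of $G'$ starting at $k$ stays after $i$. The entry therefore equals 1 at infinity, and $i=\pi(j)$ for some $j\in X$.

By Step 2, column $i$ of $G'$ has $d_j^+\le d_i^+$ nonzero entries, all at nodes $l$ with $A_l\in V_j\subseteq V_i$. By Step 1 it is correct, a contradiction. \done

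An exchange step can create an algebraic loop. The next lemma avoids this by reversing an edge, much as one reverses a covered edge of an acyclic causal model \cite{Chickering}.

\begin{lemma}\label{realize}
Fix $i$ and put $\Gamma=\langle M_{ki}H_k:k\in\bar N_i\rangle$. Suppose that the vectors $H_k$, $k\in\bar N_i$, are dependent, or that their span contains some $H_l\notin q^{-1}\Gamma$ with $l\notin\bar N_i$. Then
\[
M(I+xe_i^{\top})=(I-G'')Q ,
\]
where $x\ne0$ vanishes on $\cC+i$ and $G''$ is a network matrix with at most $n$ edges. The matrix $Q$ is monomial, its nonzero entries are units, and it differs from $I$ only in the rows and columns of $i$ and of at most one unmeasured node.
\end{lemma}
\noindent{\bf Proof:} We shall construct a vector $m\ne M_i$ with $Hm=HM_i$ and at most $d_i^++1$ nonzero entries. Then $x=T^{(i)}(m-M_i)$ is nonzero and vanishes on $\cC+i$, so $Mx=M^{(i)}x=m-M_i$. Hence $M(I+xe_i^{\top})$ is $M$ with column $i$ replaced by $m$. Let $h$ be row $i$ of $T^{(i)}$, so that $h_i=1$ and $\nu(h_s)=\delta(s,i)$.

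It is enough to find such an $m$ that is proper and satisfies
\begin{equation}\label{noloop}
\nu(m_s)+\delta(s,i)\ge1\qquad\text{for all }s\ne i .
\end{equation}
Indeed, $hm=hM_i$ then gives $m_i(\infty)=1$. Dividing column $i$ by $m_i$ produces $I-G''$, and (\ref{noloop}) puts a delay in every cycle through $i$.

If the $H_k$ are dependent, expand $HM_i$ in a basis of $\Gamma$ chosen among its generators. This gives an $m$ supported on a proper subset of $\bar N_i$, with $\nu(m_k)\ge\tau_{ik}$, so (\ref{noloop}) holds.

Otherwise write $H_l=\sum_{k\in\bar N_i}c_kH_k$, and apply (\ref{exchange}) to $f=M_i$. Since $H_l\notin q^{-1}\Gamma$, we have $\nu(\alpha)\ge0$. The vector $m=f'$ satisfies (\ref{noloop}) unless
\[
\nu(\alpha)=0\quad\text{and}\quad\delta(l,i)=0 .
\]

In this remaining case $\nu(c_k)\ge\tau_{ik}$ for all $k$, so $H_l\in\Gamma$. Order the nodes so that the delay-free edges go forward. Let $u$ be the last node, other than $i$, that lies on a delay-free path from $l$ to $i$. Then the edge $(u,i)$ is the only delay-free path from $u$ to $i$, and $u\notin N_i^+$ or $\tau_{iu}\geq1$. The vector $z=T^{(i)}(e_l-c)$ vanishes on $\cC+i$. Since $T^{(i)}_{ui}=0$,
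\[
z_u=T^{(i)}_{ul}-\sum_{k\in N_i^+}T^{(i)}_{uk}c_k .
\]
The first term is a unit. The others are strictly proper, because $\tau_{ik}+\delta(k,u)\ge1$. So $z_u$ is a unit, and $u$ is unmeasured.

Apply Lemma~\ref{closed} at node $u$ to the network $G^{(i)}$ with measured set $\cC+i$. It gives $H_u\in\langle H_l,\,c_kH_k\rangle\subseteq\Gamma$. Thus $H_u=\sum_{k\in\bar N_i}c'_kH_k$ with $\nu(c'_k)\ge\tau_{ik}$. If $u$ were in $N_i^+$, this would force $\tau_{iu}=0$; hence $u\notin\bar N_i$. The row of node $i$ reads $h_u=c'_i+\sum_{k\in N_i^+}c'_kh_k$, which shows that $c'_i$ is a unit. We now take
\[
m=M_i+(e_u-c')/c'_i .
\]
Then $m_i=0$, $m_u$ is a unit, $\nu(m_k)\ge\tau_{ik}$ for $k\in N_i^+$, and the other entries are zero. Let $I-G''$ have column $u$ equal to $m/m_u$, column $i$ equal to $M_u/M_{iu}$, and its other columns equal to those of $M$. This gives the required factorization, and $G''$ is proper with a zero diagonal.

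It remains to check the cycles. Merge $u$ and $i$ in the graph of delay-free edges of $G$, and drop the edge $(u,i)$. The result is acyclic, because that edge was the only path from $u$ to $i$. Every delay-free edge of $G''$ other than $(i,u)$ maps to an edge of this merged graph. So $G''$ has no delay-free cycle. \done

\pf{Proof of Theorem~\ref{main}, parts 2 and 3}
By part 1, we may assume that all $N_j^+$ are linked and that some node $i$ has a rival $l$. Apply (\ref{exchange}) to the columns of $A$, with $f=Ge_i$. By (\ref{algrival}), $\nu(\alpha)\ge\sigma_{il}$. Replacing column $i$ of $G$ by $f'$ gives a matrix $G'\ne G$ with at most $n$ edges, which obeys the prior and (\ref{expl}). It is a network matrix if $\nu(\alpha)+\delta(l,i)\ge1$. This proves part 3.

Now let the prior be void. If $i$ is measured, the row of node $i$ in $A(e_l-c)=0$ gives $\alpha T_{il}=\sum_k\alpha c_kT_{ik}$. Each term on the right has delay at least $\tau_{ik}+\delta(k,i)\ge1$. So $\nu(\alpha)+\delta(l,i)\ge1$, and we are done.

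Let $i$ be unmeasured. By Lemma~\ref{link}, the columns $\bar N_i+l$ of $H$ have rank at most $1+\rho(N_i^++l)=1+d_i^+$. So either the columns $\bar N_i$ are dependent, or their span contains $H_l$. Also $\Phi\Gamma=\Lambda_i$, because $A_i=\sum_kG_{ki}A_k$. As $A_l\notin q^{-1}\Lambda_i$, we get $H_l\notin q^{-1}\Gamma$. Hence Lemma~\ref{realize} applies, and
\[
A(I-G'')=C(I+xe_i^{\top})Q^{-1}=C ,
\]
since $Cx=0$ and $Q$ acts only on unmeasured nodes. Thus $G''$ is an explanation with at most $n$ edges. It differs from $G$ because $I+xe_i^{\top}$ is not monomial. \done

\pf{Proof of Theorem~\ref{single}}
Under a loop-free prior, every matrix with zero diagonal that obeys the prior is a network matrix. By (\ref{expl}), the columns of an explanation can then be chosen independently. Fix $i$. Let $g'$ be a possible column $i$, with support $S$, and put $\Lambda'=\langle q^{-\sigma_{il}}A_l:l\in S\rangle$. Lemma~\ref{open} gives $\Lambda_i\subseteq\Lambda'$.

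1) The inclusion gives $|S|\ge\kappa_i$. The column $g^0$ of (\ref{gzero}) attains this bound, and so its support is exactly $B_i$.

2) If $|S|=\kappa_i$, the generators of $\Lambda'$ form a basis of $V_i$. Suppose that $l\in S\setminus B_i$ is not a rival. Then $q^{-\sigma_{il}}A_l\in q^{-1}\Lambda_i\subseteq q^{-1}\Lambda'$, which is impossible for an element of a basis of $\Lambda'$. So $S\subseteq B_i\cup R_i$. Conversely, for $l\in R_i$, apply (\ref{exchange}) to $f=g^0$. By (\ref{algrival}) and (\ref{gzero}), the result obeys the prior. It is a sparsest column whose support contains $l$.

3) The set $N_i^+\cup R_i$ has rank $\kappa_i$. If removing $k$ lowers this rank, every vector of $\ker A$ supported on the set vanishes at $k$. By part 2, this applies to $g'-Ge_i$ for every sparsest $g'$, so $G_{ki}$ is identifiable.

Conversely, let $G_{ki}$ be identifiable. Then $g^0_k=G_{ki}$, so $k\in B_i$. The exchange with a rival $l$ changes this entry by $-\alpha c_{kl}$, so $c_{kl}=0$. Hence $A_l$ lies in the span of the columns $B_i-k$ for every $l\in R_i$. The same is true for $l\in N_i^+-k$, by Lemma~\ref{open} with $P=N_i^+-k$ and $g'=g^0-G_{ki}e_k$. So $(N_i^+\cup R_i)-k$ has rank $\kappa_i-1$. \done

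\pf{Proof of Theorem~\ref{blind}}
By Lemma~\ref{link}, (S) at node $i$ says that the vectors $H_k$, $k\in\bar N_i$, are independent and that their span contains no other column of $H$.

\emph{Sufficiency.} The data give $CT'=CTQ$, where $Q=K(K')^{-1}$ is monomial. Put $Y=TQM'$, so that $CY=C$ and $MY=QM'$. Choose a permutation $\pi$ with $Y_{i,\pi(i)}\ne0$ for all $i$. It fixes $\cC$, so $z=Ye_{\pi(i)}$ vanishes on $\cC-i$, and $z_i\ne0$.

By Lemma~\ref{closed}, the columns of $H$ indexed by the support of $Mz$ span all the $H_k$, $k\in\bar N_i$. This support therefore has at least $d_i^++1$ elements. As $QM'$ has at most $L+n$ nonzero entries, equality holds for all $i$. By (S), the support is then $\bar N_i$. The identity $HMz=z_iHM_i$ gives $Mz=z_iM_i$, that is, $z=z_ie_i$. Hence $Y$ is monomial.

Now $M'=Q^{-1}MY$, so the terms of $\det M'$ are those of $\det M$ multiplied by a common factor. In each determinant the product of the diagonal entries is the unique term of least delay, since every cycle has a delay. The two diagonals must therefore correspond, and $Q$ and $Y$ have the same pattern of nonzero entries. Both diagonals consist of ones, so $Q=Y$. The pairs are thus equivalent, with $W=Y^{-1}$.

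\emph{Necessity.} Let (S) fail at $i$. We first arrange that Lemma~\ref{realize} applies. If it does not apply already, the $H_k$, $k\in\bar N_i$, are independent, and
\[
X=\{l\notin\bar N_i:H_l\in\operatorname{span}\Gamma\}
\]
is nonempty, with $H_l\in q^{-1}\Gamma$ for all $l\in X$. No $H_l$ is zero, since every node has a path to $\cC$. So there is a largest integer $\eta\ge1$ such that $H_l\in q^{-\eta}\Gamma$ for all $l\in X$.

Let $l\in X$ and write $H_l=\sum_{k\in\bar N_i}c_kH_k$. The $c_k$ are strictly proper, so entry $l$ of $z=T^{(i)}(e_l-c)$ is a unit. As $z$ vanishes on $\cC+i$, node $l$ is unmeasured. Lemma~\ref{closed}, applied to $G^{(i)}$ at node $l$, gives $G_{kl}H_k\in q^{-\eta}\Gamma$ for every $k\in N_l^+$. Hence either $k\in X$, or $k\in\bar N_i$ and $\tau_{lk}\ge\eta$.

Let $D$ be diagonal, with entries $q^{-\eta}$ on $X$ and 1 elsewhere. By the above, $DGD^{-1}$ is a generic network matrix with the same graph as $G$ and shifted delays. The pair $(DGD^{-1},DK)$ is equivalent to $(G,K)$. For this pair $\Gamma$ is unchanged and $H_l$ becomes $q^{\eta}H_l$ for $l\in X$. By the maximality of $\eta$, Lemma~\ref{realize} now applies. We replace $(G,K)$ by this pair.

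With the notation of that lemma, put $G'=Q^{-1}G''Q$ and $K'=Q^{-1}K$. Then $G'$ is a network matrix with at most $n$ edges, $K'$ is proper and monomial, and
\[
T'K'=(I-xe_i^{\top})TK .
\]
Since $Cx=0$, the data are the same. Equivalence would give $T'K'=WTK$ with $W$ monomial, whereas $I-xe_i^{\top}$ is not monomial.

In this construction $K'=FK$, with $F$ proper and independent of $K$. The argument of Lemma~\ref{stab}, applied also to $F$, shows that the theorem is unchanged if stability is required. \done

\pf{Proof of Corollary~\ref{noise}}
By (S), for any two distinct nodes $u$ and $l$ there is a path from $l$ to $\cC$ that avoids $u$. So no single node separates a pair of nodes from $\cC$, and by Menger's theorem every pair is linked. Hence the columns $a_1,\dots,a_L$ of $CTK$ are pairwise independent over the rational functions.

We adapt the usual argument for identifying a mixing matrix with more sources than sensors \cite{EK}. Suppose that $a_j$ is not a multiple of any column of $CT'K'$. For each column $a\ne a_j$ of $CTK$, and each column $a$ of $CT'K'$, choose a row vector $\varphi$ of polynomials in $q^{-1}$ with $\varphi a=0$ and $\varphi a_j\ne0$. There are fewer than $2L$ such vectors.

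Marcinkiewicz's theorem \cite{Marc} states that a law with finite moments and only finitely many nonzero cumulants is Gaussian or constant. So $r_j$ has a nonzero cumulant $\chi$ of some order $\mu\ge2L$. Repeat some of the row vectors to obtain a list $\varphi_1,\dots,\varphi_\mu$, and consider the joint cumulant of $(\varphi_1y)(t_1),\dots,(\varphi_\mu y)(t_\mu)$. It is a sum of contributions from the independent inputs.

In the competing model every contribution is zero, since each input is removed by one of the filters. In the true model only $r_j$ contributes. Setting $t_\mu=0$ and taking the Fourier transform in the other times gives
\[
\chi\prod_{s=1}^{\mu}(\varphi_sa_j)(e^{\mathrm i\omega_s}),\qquad \omega_1+\dots+\omega_\mu=0 .
\]
Each factor has only finitely many zeros on the unit circle, so the product is not identically zero. This is a contradiction.

Every $a_j$ is thus a multiple of a column of $CT'K'$, and different $j$ require different columns. The competing model therefore has $L$ nodes, and $CT'=CTQ$ for a monomial $Q$. This is all that the sufficiency proof of Theorem~\ref{blind} uses to obtain $G'=WGW^{-1}$. \done

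\end{document}
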